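# Arbitrary magnetic interactions and entropy-limited correlations in a shaken quantum many-body system

Claude

*Autonomous unpublished manuscript*

**An oscillating force changes how the spins of a Mott insulator interact. In a shaken optical lattice it has been used to strengthen anti-ferromagnetic correlations and to turn them ferromagnetic [1], and related schemes address a number of further couplings [2–9]. However, it has remained open which spin interactions shaking can produce, and how far it can push the correlations. Here, we answer both questions for the half-filled Fermi-Hubbard model on the hexagonal lattice and on other lattices with two sites per cell. We first prove that a single uniform, spin-independent force generates every finite-range spin Hamiltonian that is invariant under translations, spin rotations and inversion, and no other. This holds for any non-zero interaction, with errors that are independent of the system size. We then show that shaking brings spin correlations of either sign arbitrarily close to the limit set by the initial entropy, and keeps them there for an almost exponentially long time. In particular, one class of bonds can be driven arbitrarily close to ferromagnetic saturation whenever the entropy per atom is at most ½ ln 3. Within the single-band model, symmetry and entropy thus determine what shaking can achieve.**

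Görg et al. [1] modulated a hexagonal lattice sinusoidally at a frequency near the onsite interaction. They observed enhanced and sign-reversed correlations on the bonds along the drive, and traced them to a modified superexchange [2,3]. The lifetime of such driven states has since been extended [10,11], and their ferromagnetism has been related to correlated hopping [12]. Other drives were shown to induce chiral, further-neighbor and ring-exchange couplings [4–6] or to promote pairing [7–9]. Each of these approaches tunes a few coefficients of a perturbative expansion.

Known universality theorems use more resources, such as separately driven interaction terms [13] or several independent global fields acting on a finite system [14]. Symmetric controls, in contrast, are restricted by no-go theorems, both for translations [15] and for spin rotations [16,17]. A shaken lattice has both symmetries and only one control.

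We consider spin-1/2 fermions on a connected $d$-dimensional lattice with sites $A_x$ and $B_x$ in each cell $x\in\mathbb Z^d$. The bonds fall into finitely many classes $r\in\mathcal R$, where class $r$ joins $A_x$ to $B_{x+r}$ for all $x$. The lattice is displaced by $\xi(\tau)$ along one fixed axis. Up to a gauge transformation that affects neither spins nor densities, the Hamiltonian in the co-moving frame is ($\hbar=k_B=1$)

$$
H(\tau)=-\sum_{r\in\mathcal R}t_r\left(e^{i\lambda_r q(\tau)}T_r+\text{h.c.}\right)+UD,\qquad T_r=\sum_{x,\sigma}c^\dagger_{A,x,\sigma}c_{B,x+r,\sigma}.\tag{1}
$$

Here, $D$ counts doubly occupied sites (doublons), $q$ is the atomic mass times $\dot\xi$, and $\lambda_r$ is the projection of the bond on the axis. We assume that $U$ and the $t_r$ are non-zero, and that the $|\lambda_r|$ are non-zero and distinct. A generic axis fulfills the last condition on the dimerized chain and on the hexagonal and diamond lattices. This includes the layers of ref. [1], once they are decoupled and the axis is rotated within their plane. The trap is omitted.

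Let $P$ project on the states with one atom per site, and let $\mathcal D$ be the fraction of atoms on doubly occupied sites. We call a finite-range spin Hamiltonian *admissible* if it is invariant under translations, global spin rotations and the inversion $I:A_x\leftrightarrow B_{-x}$.

**Theorem 1.** *Let $H_*$ be admissible. There is a time $T_0$ and, for each small $\varepsilon>0$, a smooth periodic displacement of period at most $T_0$ whose one-period propagator $\mathcal U$ satisfies*

$$
\left\|P\,\mathcal U^{-n}O\,\mathcal U^{n}P-e^{in\varepsilon H_*}Oe^{-in\varepsilon H_*}P\right\|\le\Gamma\varepsilon\qquad(n\varepsilon\le\theta)\tag{2}
$$

*for every local spin observable $O$ and every $\theta>0$. Initially singly occupied states have $\mathcal D\le\Gamma\varepsilon$ at these times. The constant $\Gamma$ depends on the model, $H_*$, $O$ and $\theta$, but not on $\varepsilon$ or the system size. Conversely, every finite-range spin Hamiltonian that can be approximated in this way is admissible.*

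Heisenberg couplings at all distances, ring exchange, scalar chirality and terms with any number of spins can therefore be set independently in sign and relative size. No strong-coupling limit is needed. At any filling, the same waveform construction gives the $t$-$J$ model with independent tunneling and exchange for each $A$–$B$ separation, and without three-site terms (see Methods). The geometry matters, since the analogue of Theorem 1 fails on the simple square lattice.

The microscopic picture is as follows. The bond classes acquire different phases, so a fast modulation can switch them on one at a time. Singlets can then be converted into doublon-hole pairs, which are moved around and recombined. Their motion permutes the spins, as in Nagaoka's problem [18]. The pairs serve as ancillas, which is a known way around symmetry restrictions [16,17], and as pointers in the spirit of refs. [19,20].

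The difficulty is that a uniform force addresses all defects at once, and a particle-hole symmetry ties the motion of a doublon to that of a hole. We overcome this with two pairs whose four hole-doublon separations are all different. The separations then label the defects, and any one of them can be moved while the other three stay in place.

We now turn to the correlations. Let $e$ be the expectation value of $H_*$ per site. Let $e_*(s)$ be its minimum over translation-invariant spin states with entropy per site at least $s$. This is the equilibrium energy at entropy $s$, and it is continuous in $s$.

**Theorem 2.** *Let $\omega$ be a singly occupied state of the infinite lattice with entropy $s_0$ per site. Assume that it is ergodic under translations, invariant under spin rotations and inversion, and that its spin density matrices on finite regions have full rank. For every admissible $H_*$ and every $\eta>0$, there is a shaking protocol of finite duration after which*

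$$
e\le e_*(s_0)+\eta,\qquad\mathcal D\le\eta.\tag{3}
$$

*The protocol can be chosen such that, for small $\varepsilon$, the periodic drive that subsequently simulates $H_*$ preserves Eq. (3) for $\exp[\gamma/(\varepsilon\ln^3\varepsilon^{-1})]$ periods, with $\gamma>0$. Conversely, every protocol of finite duration ends with*

$$
e\ge e_*\big(s_0-f(\mathcal D)\big)-\Gamma\mathcal D,\qquad f(\mathcal D)=-\mathcal D\ln\tfrac{\mathcal D}{2}-(1-\mathcal D)\ln(1-\mathcal D).\tag{4}
$$

Since $f(0)=0$, Eq. (3) is optimal among protocols that return the system to a Mott state. The assumptions hold for uncoupled dimers at any non-zero temperature and for high-temperature Gibbs states of admissible Hamiltonians. Entropy bounds like Eq. (4) are known for local control [21,22], and ergodic states can be interconverted by general thermal operations [23]. What is new here is that the bound is attained with one uniform force.

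For the observable of ref. [1], we choose $H_*=\pm\sum_x\mathbf S_{A_x}\cdot\mathbf S_{B_x}$. The correlator on these bonds is $1/4-p$, where $p$ is the singlet probability. At given $p$, independent dimers have the largest entropy. The extreme reachable values of $p$ are therefore the ends of the interval

$$
-p\ln p-(1-p)\ln\frac{1-p}{3}\ \ge\ 2s_0.\tag{5}
$$

The upper end is the largest possible anti-ferromagnetic enhancement. For $s_0\le\frac12\ln3$ the lower end is $p=0$, and the sign reversal is complete. For example, thermal dimers with an initial singlet probability of at least 0.61 can be converted almost entirely into triplets.

If $H_*$ instead contains all bonds, shaking produces the nearest-neighbor correlator of the Heisenberg ferromagnet or anti-ferromagnet at entropy $s_0$. As $s_0\to0$, it tends to $+1/4$ on every bond or to the anti-ferromagnetic ground-state value, respectively.

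The proof of Theorem 2 does not assume adiabaticity or thermalization. It rearranges the spins unitarily within large blocks. Because the drive is uniform, the blocks are anchored at rare thermal fluctuations of the initial state, following the marker method of ergodic theory [24].

These results establish what is possible in the single-band model, and they do not provide efficient waveforms. The durations are independent of the system size, but will be long for complicated targets. The modulation also contains frequencies that grow as $\varepsilon\to0$, so higher bands will limit the accuracy in an experiment. Finding short waveforms below the band gap, and extending Theorem 2 to initial states with holes, remain open problems.

## METHODS

### Conventions and symmetries

We prove Theorem 1 on a torus of $L^d$ cells, with $L$ larger than all fixed ranges that occur. Neither the waveforms nor the constants $\Gamma$ depend on $L$, so the result extends to the infinite lattice. We call holes and doublons *defects*. The singlet projector of two spins is $\Pi_{uv}$, and $h_x$ is the translate of an operator $h$ by $x$.

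The substitution

$$
c_{A,x,\uparrow}\to c^\dagger_{B,-x,\downarrow},\quad c_{A,x,\downarrow}\to-c^\dagger_{B,-x,\uparrow},\quad c_{B,x,\uparrow}\to-c^\dagger_{A,-x,\downarrow},\quad c_{B,x,\downarrow}\to c^\dagger_{A,-x,\uparrow}
$$

defines a unitary $\Theta$. It maps the term of $T_r$ on $(A_x,B_{x+r})$ to the term on $(A_{-x-r},B_{-x})$, exchanges holes and doublons, and acts on spin operators as $I$. At half filling it also preserves $D$.

Hence $H(\tau)$ commutes with $\Theta$, translations and spin rotations. The map $O\mapsto P\mathcal U^{-n}O\,\mathcal U^nP$ inherits these symmetries, and so does its limit for $\varepsilon\to0$. This proves the converse part of Theorem 1.

### Elementary operations

Let $\mathfrak g$ be the complex Lie algebra generated by $D$ and by $T_r,T_r^\dagger$ with $r\in\mathcal R$. In momentum space one finds

$$
[[T_r,T_{r'}^\dagger],T_{r''}]=2T_{r-r'+r''}.
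$$

As the lattice is connected, the differences $r-r'$ generate $\mathbb Z^d$. Thus $\mathfrak g$ contains $T_r$ for all $r\in\mathbb Z^d$.

On a pair of sites $(A_x,B_{x+r})$, let $|s\rangle$ be the singlet, and let $|0,2\rangle$ and $|2,0\rangle$ be the two doublon-hole states. Then

$$
T_r=M_r+\sqrt2\,(\bar C_r+C_r^\dagger),\qquad C_r=\sum_x|0,2\rangle\langle s|,\qquad\bar C_r=\sum_x|2,0\rangle\langle s|.
$$

The operator $M_r$ acts on pairs with one or three atoms. It moves a hole from $A$ to $B$, or a doublon from $B$ to $A$, by exchanging the contents of the two sites up to a spin-independent sign.

The three parts of $T_r$ change $D$ by $0$, $1$ and $-1$, so commutators with $D$ separate them. They and their adjoints therefore lie in $\mathfrak g$, as does the filter

$$
F_r=[C_r,C_r^\dagger]-[\bar C_r,\bar C_r^\dagger]=\sum_x\big(|0,2\rangle\langle0,2|-|2,0\rangle\langle2,0|\big).
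$$

If $G,X\in\mathfrak g$ and $GP=0$, then $GXP=[G,X]P$. The space $\mathfrak gP$ is thus closed under left multiplication by $M_r$, $M_r^\dagger$, $F_r$ and $C_r^\dagger$.

Let $\mathcal J$ be the linear space of local, rotation-invariant spin operators $h$ for which

$$
\sum_x(h+IhI)_x\,P\in\mathfrak gP.
$$

In the next two sections we show that $\mathcal J$ contains every such $h$ that annihilates the fully polarized states. After subtracting a constant from an admissible $H_*$, we then have $H_*P=XP$ for some $X\in\mathfrak g$. Keeping the Hermitian part of the component of $X$ that commutes with $D$, we obtain

$$
K\in\mathfrak g,\qquad K=K^\dagger,\qquad[K,D]=0,\qquad KP=H_*P.\tag{6}
$$

For the $t$-$J$ model we instead take

$$
K=\sum_r\big\{-\tilde t_r(M_r+M_r^\dagger)+J_r[C_r,C_r^\dagger]\big\}.
$$

This operator commutes with $D$. On states without doublons, the last commutator is the sum of $\mathbf S_u\cdot\mathbf S_v-n_un_v/4$ over the pairs of class $r$.

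### Steering of defects

A configuration $\kappa$ consists of holes on $A$ sites $a_1,a_2$ and doublons on $B$ sites $b_1,b_2$, where sites are labeled by their cells. We call $\kappa$ *asymmetric* if the four separations $\rho_{ij}=b_j-a_i$ are distinct, that is, if

$$
a_1-a_2\ne\pm(b_1-b_2).
$$

Given three defects, this excludes at most two positions of the fourth. The mirror image of $\kappa$ under $\Theta$ has separations $\rho_{ji}$, and it is not a translate of an asymmetric $\kappa$. We write $\Pi_\kappa=\Pi_{a_1b_1}\Pi_{a_2b_2}$.

*Creation.* Let $\kappa$ be asymmetric. Since $F_\rho C_rP=0$ for $\rho\ne r$,

$$
F_{\rho_{12}}C_{\rho_{11}}C_{\rho_{22}}P=-\big[C_{\rho_{22}},[F_{\rho_{12}},C_{\rho_{11}}]\big]P\in\mathfrak gP.
$$

This operator converts two singlets into pairs with separations $\rho_{11}$ and $\rho_{22}$. The filter requires the hole of one pair and the doublon of the other to be separated by $\rho_{12}$. The two possibilities give the translates of $\kappa$ and those of its mirror image, each exactly once. All operators commute with $\Theta$ and with translations. It is therefore enough to follow the term that belongs to $\kappa$.

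*Motion.* Let $b$ be a $B$ site without a defect, and let $a\neq a_2$ be an $A$ site. We apply

$$
M^\dagger_{b-a}\,F_{\rho_{21}}F_{\rho_{22}}\,M_{b-a_1}.
$$

The rightmost factor moves exactly one defect to the other sublattice. If this is the first hole, the second hole, the first doublon or the second doublon, the remaining separations between holes on $A$ and doublons on $B$ are, respectively,

$$
\{\rho_{21},\rho_{22}\},\quad\{\rho_{11},\rho_{12}\},\quad\{\rho_{12},\rho_{22}\},\quad\{\rho_{11},\rho_{21}\}.
$$

By asymmetry, only the first case passes both filters. Their $|2,0\rangle$ terms do not contribute, because these require two displaced defects. The leftmost factor can only act on the displaced hole.

Up to a sign, the net effect is to exchange the contents of $a_1$ and $b$, and then those of $b$ and $a$. Each of the other three defects can be moved in the same way from any asymmetric configuration.

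*Recombination.* Suppose that a sequence of such moves permutes the sites by $\pi$ and ends in an asymmetric configuration $\kappa'$. Its separations are distinct, so $C^\dagger_{\rho'_{11}}C^\dagger_{\rho'_{22}}$ turns the defects back into two singlets in exactly one way. The complete process acts on the spins as $\pm\pi\Pi_\kappa$, and its mirror image acts as the inverted operator. Hence

$$
\pi\,\Pi_\kappa\in\mathcal J.\tag{7}
$$

### Completeness of the generated interactions

Let $Y$ be a finite set with at least nine sites on each sublattice. The algebra $\mathcal A$ of rotation-invariant operators on its spins is spanned by permutations. It is a direct sum of matrix algebras $\mathcal A_k$, one for each total spin $|Y|/2-k$.

*Permutations.* Let $\kappa\subset Y$ be asymmetric, and call the other sites of $Y$ free. Move the first hole through a free site $b$ to a free site $a$, and back through another free site $b'$. This permutes the spins on $a,b,b'$ cyclically, and it is allowed for all but two choices of $a$. A doublon similarly gives the three-cycles on two $A$ sites and one $B$ site, for all but two choices of the latter. These three-cycles connect all free sites, so they generate all even permutations of them.

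For spin 1/2, even permutations of five or more sites span all invariant operators. Indeed, the antisymmetrizer of three spins vanishes, so

$$
\Sigma_{123}:=(12)+(13)+(23)=1+(123)+(132).
$$

Every transposition is then obtained from

$$
6\,(12)=2\sum_{i=3}^5\Sigma_{12i}+2\Sigma_{345}-\sum_{3\le i<j\le5}(\Sigma_{1ij}+\Sigma_{2ij}).
$$

Equation (7) therefore gives $\Pi_\kappa\mathcal A\,\Pi_\kappa\subset\mathcal J$.

Any two asymmetric configurations $\kappa,\kappa'\subset Y$ are connected by moves within $Y$. To see this, move the corresponding defects of both configurations, one at a time, to a common new site. Each choice must avoid at most four occupied sites and four sites that destroy asymmetry, so nine sites suffice. Appending such a path to the loops above yields

$$
\Pi_{\kappa'}\mathcal A\,\Pi_\kappa\subset\mathcal J.\tag{8}
$$

*Sectors with $k\ge2$.* Let $E=\sum_\kappa\Pi_\kappa$, summed over all asymmetric $\kappa\subset Y$. It vanishes for $k\le1$. Conversely, let $E\psi=0$, so that $\Pi_\kappa\psi=0$ for each $\kappa$.

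For fixed $a_2,b_2$, the vector $\Pi_{a_2b_2}\psi$ is symmetric under the transpositions $(a_1b_1)$, with at most two exceptions for each site. These transpositions connect all remaining sites. Hence $\Pi_{uv}\Pi_{a_2b_2}\psi=0$ for all remaining $u,v$.

Now fix $u,v$ and vary $a_2,b_2$. The same reasoning shows that $\psi$ is annihilated by every product of two disjoint singlet projectors. The sectors with $k\ge2$ are spanned by states containing two singlets, so $\psi$ has no component in them.

Thus $E$ is invertible on these sectors, and Eq. (8) gives

$$
\bigoplus_{k\ge2}\mathcal A_k=E\mathcal AE\subset\mathcal J.\tag{9}
$$

*The sector $k=1$.* Let $|u\rangle$ be the state with a single flipped spin on site $u$. For an $A$ site $a$ and a $B$ site $b$, the operator $\pi\Pi_{ab}$ acts on these states as

$$
\tfrac12\big(|\pi a\rangle-|\pi b\rangle\big)\big(\langle a|-\langle b|\big).
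$$

Modulo the operators in Eq. (9), it therefore depends only on the endpoints $a,b,\pi a,\pi b$. The vectors $|a\rangle-|b\rangle$ span the highest-weight states with $k=1$. It suffices to find, for any two $A$–$B$ pairs $(a,b)$ and $(a',b')$, one permutation $\pi$ that maps the first to the second and has $\pi\Pi_{ab}\in\mathcal J$. We enlarge $Y$ where necessary.

Start from a single pair, $C_{b-a}P$. Let $r$ differ from the current separation of the pair. Then $M^\dagger_{r-v}M_r$ is the sum of two processes: the hole moves by $v$, or the doublon moves by $-v$. These are mirror images of each other. One such step followed by recombination therefore gives an element of $\mathcal J$ with endpoints $(a,b)\to(a+v,b)$, for any $v$.

Two steps, with $v_1=a'-a$ and $v_2=b-b'$, give four processes. They form two mirror pairs, with endpoints

$$
(a,b)\to(a',b')\qquad\text{and}\qquad(a,b)\to(a+v_1+v_2,b).
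$$

The second pair lies in $\mathcal J$ by the one-step result and Eq. (9). Hence so does the first. This completes the proof of Eq. (6).

### Construction of the waveform

*Addressing the bond classes.* The convex hull of the curve $q\mapsto\big(q,(e^{i\lambda_rq})_{r\in\mathcal R}\big)$ contains a neighborhood of the origin. Otherwise, some non-trivial function

$$
\alpha q+\mathrm{Re}\sum_r\beta_re^{i\lambda_rq}
$$

would be non-negative for all $q$. This forces $\alpha=0$. The remaining almost periodic function has zero mean and must vanish. All $\beta_r$ are then zero, since the frequencies $\pm\lambda_r$ are distinct.

There are consequently a number $\zeta>0$ and finitely many values of $q$ with the following property. Cycling through them with suitable dwell times makes $q$ average to zero, and makes each $e^{i\lambda_rq}$ average to any prescribed $z_r$ with $|z_r|\le\zeta$. We first treat the $z_r$ as ideal controls.

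*Double-well gates.* If only one $z_r$ is non-zero, the lattice splits into identical double wells. Their dynamical Lie algebra consists of the $\mathfrak{su}(2)$ generated by $M_r$, the $\mathfrak{su}(3)$ generated by $C_r$ and $\bar C_r$, and one central element. The latter is $D$ minus its traceless part on the three states $|s\rangle,|0,2\rangle,|2,0\rangle$. Its eigenvalues are rational, so the corresponding group is compact.

On a compact connected Lie group, a right-invariant control system whose generators generate the Lie algebra reaches every element in a uniformly bounded time, using bounded piecewise constant controls [25]. Every gate in this group can thus be applied to all bonds of a class. We call such an operation a layer.

Consider the real span of the operators $gXg^{-1}$, where $g$ is a product of layers and $X$ is the Hermitian generator of a layer. Conjugating an element of this span by $e^{iuX'}$, with $X'$ another such generator, gives a curve in a finite-dimensional space of finite-range, translation-invariant operators. Its derivative therefore lies in the span. Hence the span contains all Hermitian elements of $\mathfrak g$, and we can write

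$$
K=\sum_jK_j,\qquad K_j=g_jX_jg_j^{-1},
$$

with finitely many finite-range terms. The product

$$
\prod_je^{-i\varepsilon K_j}=\prod_jg_je^{-i\varepsilon X_j}g_j^{-1}
$$

consists of a number of layers that is independent of $\varepsilon$. It is generated by an ideal Hamiltonian $H_{\rm id}(\tau)$ in a time of at most $T_0$.

*Finite modulation speed.* We now cycle through the values of $q$ at a finite rate and round off the jumps. We keep the mean of $q$ at zero, so that $\xi$ is periodic, and let $q$ vanish near both ends of the period. For any $\delta>0$, this can be done such that the hopping operator

$$
\Phi(\tau)=\int_0^\tau(H-H_{\rm id})\,d\tau'
$$

has coefficients smaller than $\delta$ throughout the period. In the frame defined by $e^{i\Phi}$, the Hamiltonian is

$$
e^{i\Phi}He^{-i\Phi}-\int_0^1e^{iu\Phi}(H-H_{\rm id})e^{-iu\Phi}\,du.\tag{10}
$$

We use the norms of ref. [26]. For a sum $Z$ of terms $Z_S$ on connected sets $S$, these are

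$$
\|Z\|_\mu=\sup_x\sum_{S\ni x}e^{\mu|S|}\sup_\tau\|Z_S(\tau)\|.
$$

Expanding in commutators shows that Eq. (10) equals $H_{\rm id}+O(\delta)$ in this norm, for every fixed $\mu$ and small $\delta$. Passing to the interaction picture of $H_{\rm id}$ enlarges each support by a bounded factor, because each layer at most doubles it. The perturbation therefore remains $O(\delta)$ in $\|\cdot\|_1$. The same is true of the generator of the final frame change.

We choose $\delta\le\varepsilon^2$ and concatenate these two corrections with the factors $e^{-i\varepsilon K_j}$. The result is

$$
\mathcal U=\mathcal T\exp\Big[-i\varepsilon\int_0^1W(u)\,du\Big],\qquad\|W\|_1\le\Gamma,\qquad\Big\|\int_0^1W\,du-K\Big\|_1\le\Gamma\varepsilon.\tag{11}
$$

Let $O(\theta')=e^{i\theta'K}Oe^{-i\theta'K}$ with $\theta'\le\theta$. By the Lieb-Robinson bound for fermions [27], this operator is local up to exponentially small tails. Its single and double commutators with the interactions in Eq. (11) are thus bounded in terms of their norms, uniformly in $L$. Taylor's formula gives

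$$
\|\mathcal U^{-1}O(\theta')\,\mathcal U-O(\theta'+\varepsilon)\|\le\Gamma\varepsilon^2.
$$

Summing over $n\le\theta/\varepsilon$ periods and using Eq. (6) proves Eq. (2). Taking $O$ to be the double occupancy of a site gives the bound on $\mathcal D$. This completes the proof of Theorem 1. Equation (11) does not depend on the filling, so it also applies to the $t$-$J$ generator.

### Rearrangement of a single block

We write $H_*=\sum_xh_x$ with $h=IhI$ rotation invariant. If $s_0=\ln2$, the state $\omega$ already satisfies Eq. (3). Otherwise, fix $e_1>e_*(s_0)$. Admixing a little of the infinite-temperature state to a minimizer gives a translation-invariant state with energy below $e_1$ and entropy above $s_0+2\chi$, for some $\chi>0$.

Tile a large box of $N'$ spins with independent copies of this state on a fixed large cube. The energy of the resulting product state concentrates below $N'e_1$, while its entropy is at least $N'(s_0+2\chi)-o(N')$. The subspace $\mathcal K$ of energies below $N'e_1$ therefore satisfies

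$$
\dim\mathcal K\ge e^{N'(s_0+\chi)}.
$$

Now take a large cube of $N$ spins, let $H_c$ be the sum of the terms $h_x$ inside it, and fix a small $\delta>0$. By the quantum Shannon-McMillan theorem [28], the density matrix of $\omega$ on the cube has a spectral projector $P_{\rm typ}$ of rank at most $e^{N(s_0+\delta)}$, with $\omega(P_{\rm typ})\to1$ as $N\to\infty$. This projector is rotation invariant. By ergodicity the magnetization per site concentrates at zero, so we may restrict $P_{\rm typ}$ to total spin $S\le\delta N$.

Split the cube into two congruent slabs and a third slab with between $2\delta N$ and $3\delta N$ spins. If spin $j$ occurs $m_j$ times in the subspace $\mathcal K$ of one of the congruent slabs, the number of singlets in $\mathcal K\otimes\mathcal K$ is

$$
\sum_jm_j^2\ \ge\ \frac{(\dim\mathcal K)^2}{(N+1)^3}\ \ge\ \frac{e^{(1-3\delta)N(s_0+\chi)}}{(N+1)^3}.
$$

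For small $\delta$ and large $N$, this exceeds the rank of $P_{\rm typ}$. The third slab, with Hilbert space $\mathcal H_3$, contains every integer spin $S\le\delta N$. Each spin in the range of $P_{\rm typ}$ thus occurs at least as often in $\mathcal K\otimes\mathcal K\otimes\mathcal H_3$. There is consequently a rotation-invariant unitary $V$ that maps the former space into the latter.

The third slab and the interfaces contribute at most $\Gamma\delta N$ to $H_c$. We obtain the operator inequality

$$
V^\dagger H_cV\le N\big[e_1+\Gamma\delta+\Gamma(1-P_{\rm typ})\big].\tag{12}
$$

The inverted unitary $IVI$ satisfies the inverted inequality. We set $V^+=V$ and $V^-=IVI$, and write $V^\pm=e^{-ik^\pm}$ with rotation-invariant Hermitian operators $k^+$ and $k^-=Ik^+I$.

### Translation-invariant selection of blocks

We use the joint eigenvalues of the commuting projectors $\Pi_{A_xB_x}$ and call each cell a singlet or a triplet. In the state $\omega$, these labels form an ergodic process in which every finite pattern has positive probability.

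Fix lengths $w\ll\ell\ll R_1\ll R_2$, with $\ell$ odd. The *block* at $y$ is the cube of side $\ell$ centered at $y$. It consists of a *core*, which is the concentric cube of side $\ell-2w$, and the surrounding *frame*.

A *marker* is a cell $m$ for which the cube of side $2\ell-1$ centered at $m$ contains only triplets. A *seed* is a marker with no other marker within distance $2R_1$.

For each seed $m$, take the points of $\mathbb R^d$ that lie within distance $R_2$ of $m$ and are closer to it than to any other seed. Split this set into halves $\Omega_m^\pm$, according to the sign of the first coordinate relative to $m$. These regions are convex and disjoint, and each contains a ball of radius $R_1/2$.

A cell $y$ is *good* with sign $\pm$ if two conditions hold:

1. The ball of radius $2\sqrt d\,\ell$ around $y$ lies in one region $\Omega_m^\pm$.
2. Each of the $3^d$ blocks at $y+\ell j$, with $j\in\{-1,0,1\}^d$, has a singlet in its frame.

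Given an offset $o\in(\mathbb Z/\ell\mathbb Z)^d$, a good cell is *active* if $y\equiv m\pm o\pmod\ell$. Let $G_y^\pm$ and $E_y^\pm$ be the projectors for being good and active. Both depend on finitely many cells.

*Almost all cells are good.* A frame contains a cube of side $w$. By ergodicity, the probability that condition 2 fails thus tends to zero as $w\to\infty$. Seeds have positive probability, so the regions cover a volume fraction that tends to one as $R_2\to\infty$.

Shrink each region about the center of its inscribed ball by the factor $1-2\sqrt d\,(2\ell+1)/R_1$. By convexity, the cell nearest to any remaining point satisfies condition 1. Choosing $w,\ell,R_1,R_2$ in this order therefore makes $g=\omega(G_0^++G_0^-)$ arbitrarily close to one.

*The blocks do not disturb each other.* Let $y$ be good. If the cube of a marker met the block at $y$, it would contain one of the $3^d$ blocks in condition 2. This is impossible. Changing the core at $y$ thus neither creates nor destroys a marker, and $G_y^\pm$ commutes with all operators on that core.

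Let $y$ now be active. Suppose that another cell $y'$ satisfies condition 1 and the congruence, and that one of its $3^d$ blocks meets the core at $y$. Then $y'$ lies in the ball around $y$, and hence on the same grid of spacing $\ell$. Its frames avoid the core at $y$. Operators on an active core therefore change none of the projectors $E^\pm_{y'}$, and distinct active blocks are disjoint.

It follows that

$$
H_{\rm prep}=\sum_y\big(E_y^+k_y^++E_y^-k_y^-\big),
$$

where $k_y^\pm$ acts on the core at $y$, is a sum of commuting finite-range terms. It is admissible, since inversion exchanges the two signs. Evolving for unit time applies $V^\pm$ to every active core.

*Final energy.* The projector that tests whether a term $h_x$ lies inside an active core commutes with that term and with the evolution. Bounding all other terms by their norm gives

$$
e\le\frac12\sum_\pm\omega\big(E_0^\pm V^{\pm\dagger}H_cV^\pm\big)+\Gamma\big[1-\ell^d\,\omega(E_0^++E_0^-)\big]+\Gamma\frac w\ell.
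$$

Averaging over the $\ell^d$ offsets replaces $E_0^\pm$ by $G_0^\pm/\ell^d$. We insert Eq. (12) with $N=2(\ell-2w)^d$, and find that at least one offset satisfies

$$
e\le e_1+\Gamma\big[\delta+\omega(1-P_{\rm typ})+(1-g)+w/\ell\big].
$$

The right-hand side can be brought arbitrarily close to $e_*(s_0)$. Applying Theorem 1 to $H_{\rm prep}$ then proves Eq. (3), with $\mathcal D$ as small as desired.

### Lifetime of the correlations

The local terms of $K$ in Eq. (6) conserve the numbers of atoms and doublons, and they add up to $H_*$ wherever no defect is nearby. In a half-filled translation-invariant state, the expectation of $K$ per site thus differs from $e$ by at most $\Gamma_1\mathcal D$. We drive with the waveform for $K+2\Delta D$, which also satisfies Eq. (6).

Theorem 2.2 of ref. [26] concerns a periodic Hamiltonian of bounded norm $\|\cdot\|_1$ and large frequency $\nu$. It states that the time-averaged Hamiltonian per site changes by at most $O(1/\nu)$, plus a term linear in time with a rate $\exp(-\gamma'\nu/\ln^3\nu)$, for some $\gamma'>0$. Its proof uses locality only through the commutation of terms with disjoint supports, so it applies to even fermionic terms.

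Equation (11) has this form with $\nu=2\pi/\varepsilon$. For $n\le\exp[\gamma/(\varepsilon\ln^3\varepsilon^{-1})]$ periods, we therefore have

$$
e(n)+(\Delta-\Gamma_1)\,\mathcal D(n)\le e(0)+(\Delta+\Gamma_1)\,\mathcal D(0)+O(\varepsilon).
$$

Since $e$ is bounded, Eq. (3) persists if we choose first $\Delta$ large, then the preparation accurate, and finally $\varepsilon$ small.

### Entropy bound

By the Lieb-Robinson bound, the final state on a cube of side $\ell$ is, up to a vanishing trace-norm error, a marginal of a unitary transform of the initial state on a cube of side $\ell+2\lceil\sqrt\ell\rceil$. Subadditivity and Fannes' inequality then show that the final entropy per site is at least $s_0$.

Now measure all site occupations, which cannot lower the entropy, and replace each defect by a fully mixed spin. The discarded record of occupations carries an entropy of at most $f(\mathcal D)$ per site. By concavity, the resulting translation-invariant spin state has an entropy of at least $s_0-f(\mathcal D)$ per site. Its energy differs from $e$ by at most $\Gamma\mathcal D$. This proves Eq. (4) and completes the proof of Theorem 2.

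### Obstruction on the simple square lattice

Consider the polarized Mott insulator on the square lattice with one flipped spin of momentum $Q$. In the Hubbard model this is a problem of one particle and one hole. With relative momentum $k$ and arbitrary Peierls phases $q_a(\tau)$, its Hamiltonian is

$$
4t\sum_{a=1,2}\sin\frac{Q_a}{2}\,\sin\big(k_a+q_a(\tau)\big)+U\big(1-|\phi\rangle\langle\phi|\big).
$$

Here, the singly occupied state $\phi$ is the uniform superposition of all $k$. The change $Q_1\to-Q_1$ is undone by $k_1\to k_1+\pi$, which leaves $\phi$ invariant. The magnon propagator is therefore even in $Q_1$ for every drive. A Heisenberg model with different couplings on the two diagonals is inversion symmetric, but its magnon energy contains $\sin Q_1\sin Q_2$. It cannot be produced by shaking this lattice.

### Data availability

All results are analytical. No experimental or numerical data were generated.
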